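\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\tdist}{tdist}
\DeclareMathOperator{\hdist}{hdist}
\DeclareMathOperator{\tvol}{tvol}
\DeclareMathOperator{\qvol}{qtvol}
\DeclareMathOperator{\tdiam}{tdiam}
\DeclareMathOperator{\tcone}{tpos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sgn}{sgn}

\title{A sharp tropical isodiametric inequality\\ and its extremal polytropes}
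\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the tropical isodiametric inequality of Depersin, Gaubert and Joswig to all tropical polytopes in $\R^d/\R\1$, and we sharpen it.
The deficit lies between $2$ and $d$ times the Hausdorff distance to the equality case, and both constants are optimal for every $d\geq 3$.
The generic polytropes which attain equality have a unique combinatorial type only for $d\leq 4$; the number of their types is $3^{d^3/2+o(d^3)}$.
We also find the best constant, independent of the number of points, in the comparison of the Euclidean volume with the dequantized tropical volume.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A planar convex region which almost attains equality in the isoperimetric inequality is almost a disk.
Bonnesen's inequality makes this precise: it bounds the isoperimetric deficit from below in terms of the deviation from a circle; see \cite{Oss79} for a survey.
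We prove a tropical inequality of this kind, with optimal constants in all dimensions, and we count the shapes which take over the role of the disk.

Our starting point is the work of Depersin, Gaubert and Joswig \cite{DGJ17}.
They define the \emph{tropical volume} of a square matrix as the gap between the two best solutions of its assignment problem.
They show that it is at most the tropical diameter, and that equality singles out a family of \emph{polytropes}, i.e., of tropical polytopes which are also ordinary polytopes \cite{JK10}.
These polytropes are called \emph{isodiametric}, and some of them are generic.
Among the questions left open in \cite[\S5]{DGJ17} are the extension to rectangular matrices and the uniqueness of the generic combinatorial type for $d\geq5$.
Later work turned to other functionals, such as the barycentric volume of Loho and Schymura \cite{LS20}, the inner radius studied by Akian, Gaubert, Qi and Saadi \cite{AGQS21}, and the measures in Rosenmann's isoperimetric inequality \cite{Ros26}.

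We show that the tropical volume extends to a monotone invariant of tropical polytopes $P\subset\R^d/\R\1$ with any number of generators.
Our main result, Theorem~\ref{thm:main}, says that
\[
  2\,\delta(P) \ \leq \ \tdiam P-\tvol P \ \leq \ d\,\delta(P) \enspace ,
\]
where $\delta(P)$ is the Hausdorff distance from $P$ to the isodiametric polytropes of the same diameter.
Neither constant can be improved for any $d\geq3$, even for tropical simplices.
The theorem in \cite{DGJ17} is the statement that, for a simplex, the middle term is non-negative and vanishes only in the isodiametric case.

Next we answer the uniqueness question in the negative for every $d\geq5$.
In fact, the number of types of generic isodiametric polytropes is $3^{d^3/2+o(d^3)}$; see Theorem~\ref{thm:count}.
Types of general polytropes were enumerated up to $d=5$ by Tran \cite{Tra17}, and Santos \cite{San05} bounded the number of regular subdivisions of a product of simplices.
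Recently, Allamigeon, Chen, Gaubert and Goaoc \cite{ACGG26} obtained bounds, tight at first order, for the numbers of generic tropical hyperplane arrangements and of coherent matching fields.
Like theirs, our upper bound counts lattice points.
Our problem differs in that isodiametric matrices are confined to a skew-symmetric slice, and the work lies in a matching construction inside that slice.
A variant settles, to first order, the analogous count for generic metrics on $d$ points.
There Gordon and Petrov \cite{GP17} had placed the logarithm of the number of types between constant multiples of $d^2$ and $d^3\log d$; see \cite{DKM24} for $d\leq6$.

A second notion of volume in \cite{DGJ17} comes from dequantization.
It bounds the Euclidean volume up to a factor which grows with the size of a triangulation, and the authors ask for the optimal factor.
In Section~\ref{sec:deq} we prove that the factor can be dropped.

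\section{Tropical volume and the isodiametric deficit}\label{sec:deficit}
\noindent
We take $d\geq2$ and $\oplus=\min$; a change of signs gives the results for $\max$.
The space $\R^d/\R\1$ carries the metric
\[
  \tdist(x,y) \ = \ \max_i\,(x_i-y_i)-\min_i\,(x_i-y_i) \enspace ,
\]
and $\hdist$ denotes the associated Hausdorff distance.
A matrix $A\in\R^{d\times m}$ generates the \emph{tropical polytope} $P=\tcone A=\{A\odot\lambda\mid\lambda\in\R^m\}$.
For $i\neq j$ the \emph{width} of $P$ in the direction $(i,j)$ is the length of the range of $x_i-x_j$ on $P$.
The diameter $\tdiam P$ is the largest width.
Since $x_i-x_j$ attains its extrema at columns of $A$, this agrees with \cite{DGJ17}.

For a square matrix $M$, list the sums $\sum_i m_{i\sigma(i)}$ over all permutations $\sigma$, with multiplicity.
Then $\tvol M$ is the second smallest sum minus the smallest one.
This number is unchanged if we permute the columns or add constants to them.
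In this way we can \emph{normalize} $M$, so that the identity is optimal and the diagonal is zero.
We view $M$ as a weighted complete digraph on $[d]$, where cycles are directed and have length at least two.
A matrix with zero diagonal is normalized if and only if no cycle is negative, and then
\begin{equation}\label{eq:girth}
  \tvol M \ = \ \text{the least weight of a cycle in $M$} \enspace .
\end{equation}

\begin{definition}
The \emph{tropical volume} $\tvol A$ of $A\in\R^{d\times m}$ is the largest tropical volume of a $d{\times}d$-submatrix of $A$.
It is zero if $m<d$.
\end{definition}

The next statement justifies this choice.
A similar reduction to $d$ generators holds for the inner radius \cite{AGQS21}.

\begin{proposition}\label{prop:intrinsic}
If the columns of $M\in\R^{d\times d}$ lie in $\tcone A$, then $\tvol M\leq\tvol A$.
Hence $\tvol P:=\tvol A$ depends only on $P=\tcone A$, and it is monotone under inclusion.
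\end{proposition}
\begin{proof}
We may assume that $M$ is normalized and that $v:=\tvol M>0$.
The $j$th column of $M$ is a coordinatewise minimum of vectors $a_{\cdot\ell}+\lambda_\ell\1$.
Pick one which attains the minimum in the $j$th coordinate, and make it the $j$th column of a matrix $M'$.
Then $M'\geq M$, and the diagonal of $M'$ is zero.
So each cycle in $M'$ has weight at least $v$.
If the columns $i$ and $j$ of $M'$ came from the same column of $A$, we would have $m'_{ij}+m'_{ji}=0$.
Thus $M'$ comes from $d$ distinct columns of $A$, and $\tvol A\geq\tvol M'\geq v$.
\end{proof}

A \emph{Kleene star} is a square matrix $B$ with zero diagonal and $b_{ik}\leq b_{ij}+b_{jk}$ for all $i,j,k$.
It satisfies
\[
  \tcone B \ = \ P(B) \ := \ \{x\mid x_i-x_j\leq b_{ij}\text{ for all } i,j\} \enspace ,
\]
and the polytropes are exactly the sets of this form; see \cite{But10,JK10}.
The widths of $P(B)$ are the numbers $b_{ij}+b_{ji}$.
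If $M$ is normalized, then its shortest path matrix $M^*$ is a Kleene star.
Moreover, $P(M^*)\subseteq\tcone M$, because $x=M\odot x$ on $P(M^*)$; cf.~\cite{Ser07}.

\begin{lemma}\label{lem:project}
Let $B$ be a Kleene star and $\epsilon\geq0$.
If $x_i-x_j\leq b_{ij}+\epsilon$ for all $i\neq j$, then $x$ has distance at most $\epsilon$ from $P(B)$.
\end{lemma}
\begin{proof}
The point $y=B\odot x$ lies in $P(B)$, and $x_i-\epsilon\leq y_i\leq x_i$ for all $i$.
\end{proof}

A Kleene star $Q$, and also its polytrope, is \emph{isodiametric} of diameter $D$ if $q_{ij}+q_{ji}=D$ for all $i\neq j$.
For $D=2$ these are the conditions (ii)--(iv) of \cite[Corollary~4]{DGJ17}.
We set
\[
  \delta(P) \ := \ \inf\bigl\{\hdist(P,P(Q)) \bigm| Q \text{ isodiametric of diameter }\tdiam P\bigr\} \enspace .
\]

\begin{theorem}[Sharp tropical isodiametric inequality]\label{thm:main}
Every tropical polytope $P$ in $\R^d/\R\1$ satisfies
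\begin{equation}\label{eq:main}
  2\,\delta(P) \ \leq \ \tdiam P-\tvol P \ \leq \ d\,\delta(P) \enspace .
\end{equation}
In particular $\tvol P\leq\tdiam P$, with equality if and only if $P$ is an isodiametric polytrope.
The first inequality in \eqref{eq:main} is an equality for every polytrope.
For each $d\geq3$ both constants are optimal, already for polytopes with $d$ generators.
\end{theorem}
\begin{proof}
Put $D=\tdiam P$, $v=\tvol P$ and $\epsilon=(D-v)/2$.
Choose a normalized $d{\times}d$-matrix $M$ with columns in $P$ and $\tvol M=v$, and let $C=M^*$.
Then $P(C)\subseteq P$, and together with \eqref{eq:girth} this gives
\begin{equation}\label{eq:widths}
  v \ \leq \ c_{ij}+c_{ji} \ \leq \ D \qquad\text{for } i\neq j \enspace .
\end{equation}
Define $Q$ by $q_{ii}=0$ and
\[
  q_{ij} \ := \ \tfrac12\,(D+c_{ij}-c_{ji}) \qquad\text{for } i\neq j \enspace .
\]

We claim that $Q$ is isodiametric of diameter $D$.
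Only the triangle inequality for distinct $i,j,k$ needs a proof.
Let $f=c_{ij}+c_{jk}+c_{ki}$ and $r=c_{ji}+c_{kj}+c_{ik}$.
From \eqref{eq:widths} we get $r+f\leq3D$.
Adding $c_{ji}\leq c_{jk}+c_{ki}$ and its two cyclic shifts yields $r\leq2f$.
Therefore
\[
  3(r-f) \ = \ (r+f)+2(r-2f) \ \leq \ 3D \enspace ,
\]
and so $q_{ij}+q_{jk}-q_{ik}=(D+f-r)/2\geq0$.

Now we compare $P$ with $P(Q)$.
For $i\neq j$ we have
\[
  q_{ij}-c_{ij} \ = \ (D-c_{ji})-q_{ij} \ = \ \tfrac12\,(D-c_{ij}-c_{ji}) \ \leq \ \epsilon \enspace .
\]
By Lemma~\ref{lem:project} each point of $P(Q)$ lies within $\epsilon$ of $P(C)\subseteq P$.
Conversely, $x_i-x_j$ takes the value $-c_{ji}$ at the $i$th column of $C$, which belongs to $P$.
Hence each $x\in P$ satisfies $x_i-x_j\leq D-c_{ji}\leq q_{ij}+\epsilon$, and so it lies within $\epsilon$ of $P(Q)$.
Thus $\hdist(P,P(Q))\leq\epsilon$.
This proves the first inequality, and it shows that $P=P(Q)$ if $v=D$.

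For the second inequality let $Q$ be any isodiametric matrix of diameter $D$, and let $\eta=\hdist(P,P(Q))$.
For each $j$ pick a point $m_{\cdot j}\in P$ within $\eta$ of $q_{\cdot j}$, represented so that $m_{jj}=0$.
Then $m_{ij}\geq q_{ij}-\eta$.
By the triangle inequality each cycle in $Q$ has weight at least $D$.
So each cycle in this new matrix $M$ has weight at least $D-d\eta$.
If that number is positive, \eqref{eq:girth} and Proposition~\ref{prop:intrinsic} give $v\geq D-d\eta$.
Otherwise this bound is trivial.

Finally, let $P=P(B)$ be a polytrope.
By the triangle inequality the least weight of a cycle in $B$ is attained by a $2$-cycle.
So $v$ is the smallest width of $P$.
Corresponding widths of $P$ and $P(Q)$ differ by at most $2\hdist(P,P(Q))$, whence $D-v\leq2\delta(P)$.
Example~\ref{exmp:sharp} completes the proof.
\end{proof}

\begin{example}\label{exmp:sharp}
For $d\geq3$ the cube given by $0\leq x_i-x_1\leq1$ is a polytrope with volume one and diameter two in the tropical sense.
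So the constant $2$ is optimal.

For the other constant let $q_{ij}=1$ if $i<j$ and $q_{ij}=0$ otherwise.
This matrix $Q$ is isodiametric of diameter one.
Suppose that $d\geq4$ and $0<\epsilon\leq1/d$, and obtain $A$ from $Q$ by adding $\epsilon$ to the diagonal.
The columns of $A$ are weakly decreasing with entries in $[0,1]$, so all widths are at most one.
The second and fourth columns show that the width in the direction $(1,3)$ equals one.
After normalizing, a cycle of length $\ell$ has weight at least $1-\ell\epsilon$, with equality for $d\to d-1\to\dots\to1\to d$.
So the deficit is $d\epsilon$.
The entries of $A-Q$ lie in an interval of length $\epsilon$, and thus $\delta(\tcone A)\leq\epsilon$.
For $d=3$ take
\[
  A \ = \ \begin{pmatrix} 0&7&6\\ -2&0&7\\ -1&-2&0\end{pmatrix} \enspace .
\]
All widths equal $8$, and $\tvol A=2$.
The entries of $A-8Q$ lie in $[-2,0]$, so that $\delta(\tcone A)\leq2$.
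\end{example}

The same definition provides lower-dimensional volumes.
For $2\leq k\leq d$ let $\tvol_kP$ be the largest tropical volume of a projection of $P$ onto $k$ coordinates.

\begin{corollary}
We have $\tvol P=\tvol_dP\leq\tvol_{d-1}P\leq\dots\leq\tvol_2P=\tdiam P$.
Moreover, $\tvol_kP=\tdiam P$ if and only if some projection of $P$ onto $k$ coordinates is an isodiametric polytrope of diameter $\tdiam P$.
\end{corollary}
\begin{proof}
Deleting a node of a digraph cannot decrease the least weight of a cycle.
This gives the chain.
For the second claim apply Theorem~\ref{thm:main} to the projections, whose diameters are at most $\tdiam P$.
\end{proof}

\section{Combinatorics of generic isodiametric polytropes}\label{sec:count}
\noindent
Let $d\geq3$.
For a matrix $B$ and sets $I,J\subseteq[d]$ of equal size, a bijection $\sigma:I\to J$ is \emph{optimal} if it minimizes the weight $\sum_{i\in I}b_{i\sigma(i)}$.
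We identify $\sigma$ with the set of pairs $(i,\sigma(i))$.
As in \cite{DGJ17}, an isodiametric matrix $B$ is \emph{generic} if it induces a triangulation of $\Delta_{d-1}\times\Delta_{d-1}$.
Equivalently, the optimal bijection is unique for all $I$ and $J$ \cite[Proposition~24]{DS04}.
Let $N(d)$ be the number of polytopes $P(B)$, with $B$ generic and isodiametric, up to isomorphism of face lattices.
It is known that $N(3)=N(4)=1$; see \cite[\S1 and Remark~11]{DGJ17}.

For $i\neq j$ let $F_{ij}$ be the face of $P(B)$ on which $x_i-x_j=b_{ij}$.
The following criterion is a form of cyclical monotonicity.
For metrics it is \cite[Theorem~3]{GP17}.

\begin{lemma}\label{lem:meet}
Let $B$ be a Kleene star, and let $E$ be a set of pairs $(i,j)$ with $i\neq j$.
The faces $F_{ij}$ with $(i,j)\in E$ have a common point if and only if every bijection contained in $E$ is optimal.
\end{lemma}
\begin{proof}
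Let $x$ be a common point.
Each bijection $I\to J$ has weight at least $\sum_Ix_i-\sum_Jx_j$, with equality if it is contained in $E$.

Conversely, consider the constraints $u_i-v_j\leq b_{ij}$ for all $i,j$ and $u_i-v_j\geq b_{ij}$ for $(i,j)\in E$.
A negative simple cycle in this system of differences would consist of a bijection contained in $E$ and a cheaper one between the same two sets.
So there is a solution $(u,v)$.
The point $x=B\odot v$ lies in $P(B)$ and satisfies $u\leq x\leq v$.
Hence $x_i-x_j\geq u_i-v_j=b_{ij}$ for $(i,j)\in E$.
\end{proof}

After scaling to diameter two, an isodiametric matrix has the form
\begin{equation}\label{eq:skew}
  b_{ii}=0 \quad\text{and}\quad b_{ij}=1+s_{ij} \ \text{ for } i\neq j \enspace ,
\end{equation}
where $S=(s_{ij})$ is skew-symmetric.
The triangle inequalities read $|s_{ij}+s_{jk}+s_{ki}|\leq1$.
We call $S$ \emph{generic} if it has a unique optimal bijection $\sigma_{IJ}:I\to J$ whenever $I$ and $J$ are \emph{disjoint} and of equal size.
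This excludes only a subset of finitely many hyperplanes.
The family $(\sigma_{IJ})$ is the \emph{signature} of $S$, and $L(d)$ denotes the number of signatures of generic skew-symmetric matrices.

\begin{proposition}\label{prop:signature}
The matrix $B$ in \eqref{eq:skew} is isodiametric and generic if and only if $S$ is generic and all triangle inequalities are strict.
In this case the facets of $P(B)$ are the $d(d-1)$ faces $F_{ij}$, and the face lattice with labeled facets carries the same information as the signature.
Consequently,
\begin{equation}\label{eq:labels}
  \frac{L(d)}{(d(d-1))!} \ \leq \ N(d) \ \leq \ L(d) \enspace .
\end{equation}
\end{proposition}
\begin{proof}
An equality $b_{ij}+b_{jk}=b_{ik}$ is a tie for $I=\{i,j\}$ and $J=\{j,k\}$.
So we may assume that the triangle inequalities are strict.
Then an optimal bijection fixes each $j\in I\cap J$: otherwise we could improve it by replacing $(i,j),(j,k)$ with $(i,k),(j,j)$.
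Its remaining part maps $I\setminus J$ to $J\setminus I$, and there $B$ and $S$ differ by a constant.
This proves the first claim.
It also shows that the signature determines all optimal bijections of $B$.

By strictness the point $b_{\cdot j}$ lies on $F_{k\ell}$ if and only if $\ell=j$, and the point $-b_{i\cdot}$ of $P(B)$ lies on $F_{k\ell}$ if and only if $k=i$.
Their midpoint lies on $F_{ij}$ only, which is therefore a facet.
By Lemma~\ref{lem:meet} the signature determines which sets of facets meet, and hence the face lattice.
Conversely, $\sigma_{IJ}$ is the only bijection $I\to J$ whose facets have a common point.

Multiplying $S$ by a small positive number preserves its signature and makes the triangle inequalities strict.
So every signature occurs.
As there are $(d(d-1))!$ ways to label the facets, \eqref{eq:labels} follows.
\end{proof}

Strictness alone does not imply genericity, as $S=0$ shows for $d\geq4$.

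\begin{theorem}\label{thm:nonunique}
We have $N(d)\geq2$ for every $d\geq5$.
\end{theorem}
\begin{proof}
For distinct indices let $\phi(i,j,k,\ell)=s_{ij}+s_{jk}+s_{k\ell}+s_{\ell i}$, which equals $b_{ij}+b_{k\ell}-b_{i\ell}-b_{kj}$.
Let $B$ be generic.
By Lemma~\ref{lem:meet} the facet $F_{ij}$ meets the $2(d-2)$ other facets of the form $F_{i\ell}$ or $F_{kj}$, and no facet of the form $F_{j\ell}$ or $F_{ki}$.
For $k,\ell\notin\{i,j\}$ it meets $F_{k\ell}$ if and only if $\phi(i,j,k,\ell)<0$.
So it meets at most $(d-1)(d-2)$ other facets.
Call it \emph{large} if equality holds, i.e., if every $4$-cycle of $S$ through the arc $(i,j)$ is negative.
The number of large facets depends only on the face lattice.

We give two skew-symmetric matrices, whose unspecified entries vanish.
Each is to be perturbed slightly to a generic one and then scaled.
First let $s_{12}=s_{23}=s_{31}=-1$.
Each $4$-cycle through one of these three arcs has weight at most $-1$, so there are at least three large facets.

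Second, let $k\mapsto k^+$ be a cyclic permutation of $\{3,\dots,d\}$, which has at least three elements.
Let $s_{12}=-2$ and $s_{kk^+}=1$.
Each $4$-cycle through $(2,1)$ has weight at least one.
These cycles cover all arcs except $(1,2)$ and the arcs $(2,k)$ and $(k,1)$ with $k\geq3$.
The latter two kinds lie on the cycles $i\to k\to k^+\to k^{++}\to i$ with $i\in\{1,2\}$, which have weight two.
So there is at most one large facet.
\end{proof}

\begin{example}
For $d=5$ a signature consists of the signs of the $15$ forms $\phi$.
Consider the Petersen graph on the $2$-subsets of $[5]=\{i,j,k,\ell,m\}$.
Send the amount $\sgn(i,k,j,\ell,m)\,\phi(i,j,k,\ell)$ from $\{i,k\}$ to $\{j,\ell\}$.
This is a flow, since $\phi(i,j,k,\ell)+\phi(i,\ell,k,m)+\phi(i,m,k,j)=0$.
The identity
\[
  2(s_{ij}+s_{jk}+s_{ki}) \ = \ \phi(i,j,k,\ell)+\phi(j,k,i,\ell)+\phi(k,i,j,\ell)
\]
shows that the forms $\phi$ have rank six, so every flow arises.
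Hence the signatures correspond to the totally cyclic orientations of the Petersen graph.
Their number is the absolute value at $t=-1$ of the flow polynomial $(t-1)(t-2)(t-3)(t-4)(t^2-5t+10)$; see \cite{GZ83}.
This gives $L(5)=1920$.
\end{example}

The upper bound in the next theorem is the lattice point argument familiar from secondary polytopes; cf.~\cite{GKZ94,ACGG26}.
For the lower bound we fix a sparse set of entries of $S$ in such a way that the signature compares almost every other entry with about $3^d$ different numbers.

\begin{theorem}\label{thm:count}
The number of combinatorial types of generic isodiametric polytropes in $\R^d/\R\1$ satisfies
\[
  \tfrac12\,d^3-O(d^{5/2}\log d) \ \leq \ \log_3N(d) \ \leq \ \tfrac12\,d^3 \enspace .
\]
\end{theorem}
\begin{proof}
In view of \eqref{eq:labels} it suffices to prove these bounds for $L(d)$.

\smallskip
\emph{The upper bound.}
Given a signature, let $n_{ij}$ count the pairs $(I,J)$ with $(i,j)\in\sigma_{IJ}$.
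Then $0\leq n_{ij}\leq3^{d-2}$.
For any skew-symmetric $S$ the total weight of all the bijections $\sigma_{IJ}$ is $\sum_{i<j}(n_{ij}-n_{ji})s_{ij}$.
The signature of a generic $S$ is the only family of bijections of least total weight.
So no other signature has the same differences $n_{ij}-n_{ji}$.
Each difference takes at most $2\cdot3^{d-2}+1\leq3^{d-1}$ values, and hence $\log_3L(d)\leq(d-1)\binom d2\leq d^3/2$.

\smallskip
\emph{A family of matrices.}
Let $k=\lfloor\sqrt d\rfloor$ and $n=\lfloor d/(3k+4)\rfloor$, with $d$ so large that $n\geq9$.
Choose disjoint \emph{blocks} $V_1,\dots,V_n\subset[d]$ of size $3k$, with union $V$.
Choose $4n$ further indices, namely $x_t,y_t$ for $0<t<n$ and $x'_t,y'_t$ for $0\leq t\leq n$.
We require that all $x_t$ are smaller, and all $y_t$ larger, than the elements of $V$.
The following ordered pairs are called \emph{special}:
\begin{enumerate}
\item[(a)] those in $(\{x_t\}\cup V_t)\times(V_{t+1}\cup\{y_t\})$, for $0<t<n$;
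\item[(b)] $(x'_t,y'_t)$, for $0\leq t\leq n$;
\item[(c)] those in $\{x_t,x'_t\}\times\{y_{t-1},y'_{t-1}\}$, for $1\leq t\leq n$, omitting undefined indices;
\item[(d)] those in $\{x'_0\}\times V$ and in $V\times\{y'_n\}$.
\end{enumerate}
The reverse of a special pair is never special.
So there is a skew-symmetric matrix $S^0$ with entries $-2$ on (a)--(c) and $-1$ on (d), which vanishes outside the special pairs and their reverses.

Let $\epsilon=1/(4d^2)$.
To each special pair assign a number $w_{ij}$ with $|w_{ij}|\leq\epsilon$, close to $-\epsilon\,ij/(2d^2)$, such that these numbers are linearly independent over $\mathbb Q$.
By the rearrangement inequality we can ensure the following: in each square submatrix of one of the products in (a), the order-preserving bijection is the only one of least $w$-weight.

A pair $(p,q)\in V_\alpha\times V_\beta$ with $\beta\geq\alpha+2$ is called \emph{free}.
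To each free pair assign any number $z_{pq}$ with $|z_{pq}|\leq2d\epsilon$.
Obtain the skew-symmetric matrix $S$ from $S^0$ by adding $w$ on the special pairs and $z$ on the free pairs, and subtracting them on the reverses.
A bijection between disjoint sets has at most $d/2$ pairs.
So its weights for $S$ and for $S^0$ differ by at most $1/4$.

\smallskip
\emph{Submatrices which test a free pair.}
Fix a free pair $(p,q)\in V_\alpha\times V_\beta$.
Call $t\in\{0,\dots,n\}$ \emph{active} unless it is one of $0,n,\alpha-1,\alpha,\beta-1,\beta$.
In each block $V_t$ choose two disjoint $k$-subsets $R_t$ and $C_t$, and put
\[
  \begin{aligned}
    (\xi_t,\eta_t)&=(x_t,y_t)\,, & I_t&=\{x_t\}\cup R_t\,, & J_t&=C_{t+1}\cup\{y_t\} &&\text{if $t$ is active,}\\
    (\xi_t,\eta_t)&=(x'_t,y'_t)\,, & I_t&=\{x'_t\}\,, & J_t&=\{y'_t\} &&\text{otherwise.}
  \end{aligned}
\]
The sets $I=\{p\}\cup\bigcup_tI_t$ and $J=\{q\}\cup\bigcup_tJ_t$ are disjoint and of equal size.

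Let $u_p=v_q=0$, and let $u_i=v_j=-1$ for all other $i\in I$ and $j\in J$.
Since $\alpha$ and $\beta-1$ are not active, the only special pairs in $I\times J$ which involve $p$ or $q$ are $(p,\eta_n)$ and $(\xi_0,q)$, of kind (d).
It follows that $s^0_{ij}\geq u_i+v_j$ on $I\times J$.
Equality holds exactly on the \emph{squares}
\[
  \{p\}\times\{q\}\,,\quad I_0\times J_0\,,\quad\dots,\quad I_n\times J_n
\]
and on the \emph{links}
\[
  (\xi_0,q)\,,\quad(\xi_1,\eta_0)\,,\quad\dots,\quad(\xi_n,\eta_{n-1})\,,\quad(p,\eta_n) \enspace .
\]
All bijections $I\to J$ made of such pairs have the same $S^0$-weight, and each other bijection exceeds it by at least one.
Thus an optimal bijection for $S$ is made of such pairs.

The links join the squares in a cycle, with one link leaving a row and one link entering a column of each square.
A bijection uses one of these two links if and only if it uses the other.
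So it uses either no link or all of them.
In the first case the best choice is the bijection $\sigma$ which is order-preserving on each square.
In the second case it is the bijection $\tau$ which consists of the links and of the order-preserving maps $R_t\to C_{t+1}$ for active $t$.
Let
\[
  \theta(I,J) \ := \ \sum_{(i,j)\in\tau}w_{ij} \ - \sum_{(i,j)\in\sigma\setminus\{(p,q)\}}w_{ij} \enspace .
\]
This \emph{threshold} does not depend on $z$, and $|\theta(I,J)|\leq d\epsilon$.
The unique optimal bijection is $\sigma$ if $z_{pq}<\theta(I,J)$, and it is $\tau$ if $z_{pq}>\theta(I,J)$.

\smallskip
\emph{The lower bound.}
For active $t$ the index $x_t$ comes first in $I_t$, and $y_t$ comes last in $J_t$.
Hence $\sigma$ maps the $i$th element of $R_t$ to the $(i+1)$st element of $J_t$, whereas $\tau$ maps it to the $i$th.
So $\sigma$ and $\tau$ have no pair in common.
By linear independence $\theta(I,J)$ determines $\tau$, and thus $I$ and $J$.
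These sets determine $R_t$ and $C_t$ whenever both $t-1$ and $t$ are active, which holds for all but at most eight blocks.
Therefore each free pair has at least
\[
  K \ := \ \binom{3k}{k,k,k}^{n-8}
\]
distinct thresholds.

They cut $[-2d\epsilon,2d\epsilon]$ into more than $K$ intervals.
For each of the $9k^2\binom{n-1}2$ free pairs select one interval, and put $z_{pq}$ in its interior.
Then perturb $S$ to a generic skew-symmetric matrix, without changing the unique optimal bijections found above.
The signature reveals on which side of each threshold $z_{pq}$ was placed.
So different selections give different signatures, and
\[
  \log_3L(d) \ \geq \ 9k^2\binom{n-1}{2}\log_3K \enspace .
\]
We have $3kn=d-O(\sqrt d)$ and $\binom{3k}{k,k,k}\geq3^{3k}/(3k+1)^2$.
Thus the number of free pairs is $d^2/2-O(d^{3/2})$, and $\log_3K=d-O(\sqrt d\log d)$.
This proves the claim.
\end{proof}

A metric on $[d]$ is a symmetric Kleene star $B$ with positive entries off the diagonal, and $P(B)$ is its \emph{Lipschitz polytope}.
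The metric is \emph{generic} if the triangle inequalities are strict and the optimal bijections between disjoint sets are unique \cite[Theorem~5]{GP17}.

\begin{corollary}
The bounds in Theorem~\ref{thm:count} also hold for the number of combinatorial types, labeled or not, of Lipschitz polytopes of generic metrics on $d$ points.
\end{corollary}
\begin{proof}
The proof of Proposition~\ref{prop:signature} shows that the labeled types correspond to the signatures of generic symmetric matrices.
For the upper bound use $n_{ij}+n_{ji}$ in place of $n_{ij}-n_{ji}$.
For the lower bound replace $V_{t+1}$ by $V_t$ in (a), omitting the diagonal, and replace $C_{t+1}$ by $C_t$.
Extend $S^0$, $w$ and $z$ symmetrically, with one independent number $w_{ij}$ for each unordered pair.
Again $(p,\eta_n)$ and $(\xi_0,q)$ are the only special pairs in $I\times J$ which involve $p$ or $q$, now because $\alpha$ and $\beta$ are not active.
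The squares, the links and the bijections $\sigma$ and $\tau$ are found as before.
The threshold determines $\sigma\cup\tau$ as an undirected graph.
This graph is a single cycle through $p$ which alternates between $I$ and $J$.
So it determines $I$ and $J$, and the count is unchanged.
\end{proof}

\section{Euclidean volume and dequantization}\label{sec:deq}
\noindent
For $A\in\R_{\geq0}^{d\times m}$ with $m\geq d$ let
\[
  \mu(A) \ := \ \max\Bigl\{\prod_{i=1}^d a_{i\sigma(i)} \Bigm| \sigma:[d]\to[m]\text{ injective}\Bigr\} \enspace .
\]
By \cite[Theorem~13]{DGJ17} this equals $\exp(\qvol^+\Log A)$, where $\qvol^+$ is the upper dequantized tropical volume.
Let $\conv A$ be the ordinary convex hull of the columns of $A$.
It is shown in \cite[Theorem~19]{DGJ17} that $\vol\conv A\leq\alpha(d+1)\mu(A)$, where $\alpha$ is the number of maximal cells in a triangulation of the columns.

\begin{theorem}\label{thm:deq}
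Every $A\in\R_{\geq0}^{d\times m}$ with $m\geq d$ satisfies $\vol\conv A\leq\mu(A)$.
The constant one is optimal for all $d$ and all $m\geq2^d$.
\end{theorem}
\begin{proof}
First let $K\subset\R^d$ be a full-dimensional polytope which contains the origin, and let $a\in\lambda K$ with $\lambda\geq1$.
We claim that
\begin{equation}\label{eq:cap}
  \vol\conv(K\cup\{a\}) \ \leq \ \lambda\vol K \enspace .
\end{equation}
For a facet $F$ of $K$ let $|F|$ be its $(d-1)$-dimensional volume, and let $h_F$ be the distance from the origin to its hyperplane.
The convex hull is the union of $K$ and of the pyramids with apex $a$ over the facets visible from $a$.
The pyramid over $F$ has height at most $(\lambda-1)h_F$.
Since $\vol K=\frac1d\sum_Fh_F|F|$, the claim follows.

By continuity we may assume that all entries of $A$ are positive.
The number $\log\mu(A)$ is the maximum of $\sum x_{ij}\log a_{ij}$ over the non-negative matrices $(x_{ij})$ with row sums one and column sums at most one.
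Linear programming duality yields numbers $u_i>0$ and $\lambda_j\geq1$ with
\[
  a_{ij} \ \leq \ u_i\lambda_j \qquad\text{and}\qquad \mu(A) \ = \ \prod_iu_i\prod_j\lambda_j \enspace .
\]
Let $K_0=\prod_i[0,u_i]$ and $K_j=\conv(K_{j-1}\cup\{a_{\cdot j}\})$.
Then $a_{\cdot j}\in\lambda_jK_0\subseteq\lambda_jK_{j-1}$.
Applying \eqref{eq:cap} once for each column gives
\[
  \vol\conv A \ \leq \ \vol K_m \ \leq \ \vol K_0\cdot\prod_j\lambda_j \ = \ \mu(A) \enspace .
\]
If the columns of $A$ are the vertices of the unit cube, possibly repeated, then both sides equal one.
\end{proof}

\section{Concluding remarks}
\noindent
The results above leave the following questions open.

\begin{itemize}
\item Taking the minimum over the maximal submatrices, instead of the maximum, measures how far $m$ points are from a degenerate position.
Maximizing this minimum for a given diameter is a tropical version of Heilbronn's triangle problem.
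We do not know the order of the answer when both $d$ and $m$ grow.
\item Theorem~\ref{thm:count} gives only the leading term of $\log N(d)$.
What is the true size of the error term?
\item For $m<2^d$ we have not determined the best constant in Theorem~\ref{thm:deq}.
\end{itemize}

\end{document}
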